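\documentclass[a4paper,10pt]{article}
\usepackage[a4paper, total={7in, 10in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmk}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}

\title{Escape of Self-Repelling Brownian Polymers and a Self-Repelling Polymer that Converges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study whether self-repulsion forces the Brownian polymer of Durrett and Rogers to leave every bounded set. For a strictly repulsive central force, in any dimension, we show that the polymer is almost surely either unbounded or convergent. It is unbounded whenever the force has non-negative divergence near the origin. In dimension one we also prove unboundedness for $C^1$ forces of finite range that are strictly repulsive within their range and have positive slope at the origin. Finally, we show that repulsion alone is not enough. The Gaussian interaction can be altered in an arbitrarily small neighbourhood of the origin, remaining smooth, odd and strictly repulsive, so that the polymer converges to a point almost surely.
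\end{abstract}

\section{Introduction}

A Brownian polymer is a diffusion whose drift is the sum of the forces exerted by all the points it has visited. Durrett and Rogers \cite{DR} introduced it as the solution of
\begin{equation}\label{model}
X_t=B_t+\int_0^t\!\int_0^s f(X_s-X_u)\,du\,ds,
\end{equation}
where $B$ is a Brownian motion in $\R^d$ and $f:\R^d\to\R^d$ is Lipschitz. The polymer is called self-repelling if $x\cdot f(x)\ge0$ and self-attracting if $x\cdot f(x)\le0$. Self-attracting polymers are known to converge or to stay bounded for large classes of $f$ \cite{CL,Rai,HR}.

The corresponding question for a self-repelling polymer is whether it must be unbounded. The difficulty is that the drift is of order $t$ and that a point inside the range is pushed from all sides. The polymer can therefore surround itself with barriers of ever increasing height.

Here we show that the answer is no in general, and that it is yes under a mild condition at the origin. For strictly repulsive central forces, in any dimension and with no assumption on the tail, a bounded polymer must converge. Convergence is impossible if $\dv f\ge0$ near $0$. A further argument treats forces of finite range on the line. On the other hand, we construct an odd, strictly repulsive $C^\infty$ force on the line under which the polymer builds a nested sequence of ever narrower and deeper wells, and converges almost surely.

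The closest earlier work is that of Mountford and Tarr\`es \cite{MT}. They prove unboundedness for $d=1$ and $f(x)=x/(1+|x|^{1+\beta})$, $0<\beta<1$, as the main step in their proof of a conjecture from \cite{DR}. Their argument depends on the shape of this particular function. For $f=-\nabla V$ with $V$ positive definite, the growth of the polymer is studied in \cite{TTV,HTV}. Those papers start from a random stationary environment, whereas (\ref{model}) starts from an empty one. We know of no earlier general criterion for unboundedness, and of no earlier bounded self-repelling polymer. On the lattice, the confined walks of \cite{ETW1} need an attractive part in the interaction, while walks that slow down by building traps for themselves are discussed in \cite{ETW2}. We do not settle the conjecture of \cite{DR} that $X_t/t\to0$ for odd $f$ of compact support.

Section \ref{sec_def} collects the background, the assumptions and the statements. Section \ref{mres} proves the results for strictly repulsive forces, and Section \ref{relax} replaces strict repulsion by a finite range condition. Section \ref{app} constructs the convergent polymer. We end with some remaining questions.

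\section{Background, Problem Definition, and Assumptions}\label{sec_def}

\subsection{\textit{Definitions and Notation}}

Equation (\ref{model}) has a unique strong solution, see \cite{DR,MT}. Let $(\F_t)$ be the filtration of $B$. The \textit{occupation measure} and the \textit{field} at time $t$ are
\[
L_t=\int_0^t\delta_{X_s}\,ds,\qquad b_t(x)=\int f(x-y)\,L_t(dy),
\]
so that $dX_t=dB_t+b_t(X_t)\,dt$. We write $\|f\|$ for the supremum norm. The stochastic calculus that we use can be found in \cite{RY}. Two standard facts will be needed repeatedly.

\begin{lem}\label{levy}
Let $\sigma_j\to\infty$ be stopping times, $E\in\F_\infty$ and $p>0$. If $\PP(E|\F_{\sigma_j})\le1-p$ on $\{\sigma_j<\infty\}$ for all $j$, then almost surely on $E$ we have $\sigma_j=\infty$ for all large $j$.
\end{lem}
\begin{proof}
The martingale $\PP(E|\F_t)$ converges almost surely to $\1_E$.
\end{proof}

The second fact allows us to freeze the field, as is done in \cite[Lemma 1]{MT}.

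\begin{lem}\label{girs}
Let $\sigma$ be a stopping time and let $g$ be an $\F_\sigma$-measurable Lipschitz vector field. On $\{\sigma<\infty\}$ consider the path of $X$ on $[\sigma,\sigma+t]$, possibly stopped on leaving a ball, and suppose that $|b_s(X_s)-g(X_s)|\le C$ along it. An event for this path that has probability $q$ for the diffusion with drift $g$ started at $X_\sigma$ has probability at least $q^2e^{-C^2t}$ given $\F_\sigma$.
\end{lem}
\begin{proof}
The Girsanov density has second moment at most $e^{C^2t}$. Apply the Cauchy--Schwarz inequality.
\end{proof}

\subsection{\textit{Problem Definition}}

We want to decide whether $\sup_t|X_t|=\infty$. Consider the following assumptions.

\begin{enumerate}[label=\textbf{(A\arabic*)}]
\item $f$ is Lipschitz with constant $\Lambda$, and $x_if_i(x)\ge0$ for all $x$ and $1\le i\le d$.
\item $x_if_i(x)>0$ whenever $x_i\neq0$.
\begin{rmk}
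For $d=1$, \textbf{(A1)} is the definition of self-repulsion. In any dimension, \textbf{(A1)} and \textbf{(A2)} hold for every Lipschitz central force $f(x)=\psi(x)x/|x|$ with $\psi>0$ away from $0$. No symmetry is required. Under \textbf{(A1)}, $f_i$ vanishes on $\{x_i=0\}$, so $|f_i(x)|\le\Lambda|x_i|$.
\end{rmk}
\item $\dv f\ge0$ almost everywhere in a neighbourhood of $0$.
\begin{rmk}\label{flat}
For $f(x)=\psi(|x|)x/|x|$ this says that $r^{d-1}\psi(r)$ is non-decreasing for small $r$. For $d=1$ it holds for every smooth repulsive $f$ that has a non-zero derivative of some order at $0$.
\end{rmk}
\end{enumerate}

\subsection{\textit{Other assumptions needed in dimension one}}

For forces of finite range we replace \textbf{(A2)} by the following.
\begin{enumerate}[label=\textbf{(A\arabic*)'}]
\setcounter{enumi}{1}
\item $d=1$, $f$ is $C^1$, $f'(0)>0$, and for some $R>0$ we have $xf(x)>0$ if $0<|x|<R$ and $f(x)=0$ if $|x|\ge R$.
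\end{enumerate}
For almost sure confinement we use a tail condition. It allows compactly supported, Gaussian and exponential tails.
\begin{enumerate}[label=\textbf{(A\arabic*)}]
\setcounter{enumi}{3}
\item $d=1$, $f$ is odd, and for some $\alpha,R>0$ the function $e^{\alpha x}f(x)$ is non-increasing on $[R,\infty)$.
\end{enumerate}

We can now state our results.

\begin{thm}[Escape]\label{escape}
Under \textbf{(A1)} and \textbf{(A2)}, almost surely $X$ is either unbounded or convergent. Under \textbf{(A1)}--\textbf{(A3)}, $X$ is almost surely unbounded.
\end{thm}

\begin{thm}[Escape for finite range]\label{finite}
Under \textbf{(A2)'}, $X$ is almost surely unbounded.
\end{thm}

\begin{thm}[Confinement]\label{trap}
There is an odd $C^\infty$ function $f_*:\R\to\R$, with $xf_*(x)>0$ for $x\ne0$, such that the following holds for every bounded Lipschitz $f:\R\to\R$ that agrees with $f_*$ near $0$.
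\begin{enumerate}[label=(\roman*)]
\item $X_t$ converges with positive probability.
\item Under \textbf{(A1)} and \textbf{(A4)}, $X$ is almost surely bounded.
\item Under \textbf{(A1)}, \textbf{(A2)} and \textbf{(A4)}, $X_t$ converges almost surely.
\end{enumerate}
\end{thm}

\begin{cor}\label{gauss}
For every $\epsilon>0$ there is an odd $C^\infty$ function $f$, with $xf(x)>0$ for $x\neq0$ and $f(x)=xe^{-x^2/2}$ for $|x|\ge\epsilon$, for which $X_t$ converges almost surely.
\end{cor}

\begin{rmk}
The unmodified Gaussian polymer is unbounded by Theorem \ref{escape}, which also contains \cite[Proposition 1]{MT}. Applying the force of Corollary \ref{gauss} in each coordinate shows that \textbf{(A3)} cannot be dropped in any dimension.
\end{rmk}

\section{Main Results}\label{mres}

We begin with the idea. Take a level $a$ just below $\limsup_tX^1_t$. Above this level, the inward force comes only from mass that lies above it too, and that mass grows only while the polymer is there. So once the outward force from the lower mass dominates, it still dominates when the polymer next arrives. A bounded polymer must therefore keep nearly all its mass near its upper limit. The same is true at the lower limit, so the two limits coincide.

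The first lemma measures time only while the polymer is above the level.

\begin{lem}\label{half}
Let $a<a'$ and $C>0$. Let $\sigma\le\rho$ be stopping times and put $A_t=\int_\sigma^t\1\{X^1_s>a\}\,ds$. Suppose that for $\sigma\le t<\rho$ we have $X^1_t\le a'$, and that $b^1_t(X_t)\ge-C$ whenever, in addition, $X^1_t>a$ and $A_t\le1$. Then $\PP(A_\rho<1|\F_\sigma)\ge p$ on $\{\sigma<\infty\}$, where $p>0$ depends only on $C$ and $a'-a$.
\end{lem}
\begin{proof}
Stop at $\rho$ or when $A$ reaches $1$, and let $N_t=\int_\sigma^t\1\{X^1_s>a\}\,dB^1_s$. Tanaka's formula for $(X^1-a)^+$ gives $N_t\le h:=a'-a+C$. Put $\lambda=2h+2$. The martingale $\exp(\lambda N_t-\lambda^2A_t/2)$ starts at $1$ and is bounded by $e^{\lambda h}$. On $\{A_\rho\ge1\}$ its terminal value is at most $e^{\lambda h-\lambda^2/2}\le1/2$. Hence we may take $p=e^{-\lambda h}/2$.
\end{proof}

\begin{lem}[Concentration at the upper limit]\label{conc}
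Assume \textbf{(A1)} and let $x^*=\limsup_tX^1_t$. Almost surely on the event that $X$ is bounded, the following hold for all $a<x^*$.
\begin{enumerate}[label=(\roman*)]
\item $L_t(y_1>a)\to\infty$.
\item Let $u<v<x^*$ be such that $f_1(x-y)>0$ whenever $x_1=x^*$ and $u\le y_1\le v$. Then $L_t(u\le y_1\le v)=o(L_t(y_1>a))$.
\end{enumerate}
\end{lem}
\begin{proof}
Fix integers $r,k$, rationals $u<v<a<a'$ and a rational $c\ge0$ such that
\begin{equation}\label{cbound}
f_1(x-y)\ge c\quad\text{whenever } |x|,|y|\le r,\ a\le x_1\le a',\ u\le y_1\le v.
\end{equation}
The value $c=0$ is always allowed. Let $\rho$ be the first time $t$ at which either $|X_t|\ge r$, or $t\ge k$ and $X^1_t\ge a'$. Put
\[
\Phi_t=c\,L_t(u\le y_1\le v)-\Lambda(a'-a)\,L_t(y_1>a).
\]
Suppose $k\le t<\rho$ and $X^1_t>a$. Mass in $\{y_1\le a\}$ contributes a non-negative amount to $b^1_t(X_t)$. A unit of mass in $\{y_1>a\}$ contributes at least $-\Lambda(a'-a)$ if it was laid after time $k$, and at least $-2r\Lambda$ otherwise. Hence
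\begin{equation}\label{phibound}
b^1_t(X_t)\ge\Phi_t-2r\Lambda k.
\end{equation}

Suppose that $\rho=\infty$, $a<x^*$ and $L_\infty(y_1>a)<\infty$. In Tanaka's formula for $(X^1_t-a)^+$ the martingale part then converges, and by (\ref{phibound}) the negative part of the drift term is integrable. So $(X^1_t-a)^+$ is bounded and is the sum of a convergent and a non-decreasing process. It therefore converges, necessarily to $x^*-a>0$. This contradicts $L_\infty(y_1>a)<\infty$. Every bounded path has $\rho=\infty$ for some choice of $r,k,a'$, so (i) follows.

Next let $E=\{\rho=\infty,\ L_\infty(y_1>a)=\infty\}$ and $\sigma_j=\inf\{t\ge j:\Phi_t\ge0\}$ for $j\ge k$. After $\sigma_j$ we have $\Phi_t\ge-\Lambda(a'-a)A_t$, with $A$ as in Lemma \ref{half}. By (\ref{phibound}) that lemma applies to $\sigma_j$ and $\rho\vee\sigma_j$, and gives $\PP(E|\F_{\sigma_j})\le1-p$. By Lemma \ref{levy}, $\Phi_t<0$ for all large $t$, almost surely on $E$. This holds simultaneously for the countably many choices of parameters.

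Now fix a bounded path, an integer $r>\sup_t|X_t|$, and $u,v$ as in (ii). By compactness we can enlarge $[u,v]$ to have rational endpoints and find one $c>0$ for which (\ref{cbound}) holds for all $a<x^*<a'$ close enough to $x^*$. For such rational $a,a'$, the event $E$ occurs when $k$ is large. Thus
\[
\limsup_{t\to\infty}\frac{L_t(u\le y_1\le v)}{L_t(y_1>a)}\le\frac{\Lambda(a'-a)}{c}.
\]
The left side is non-decreasing in $a$. Letting $a\uparrow x^*$ and $a'\downarrow x^*$ proves (ii).
\end{proof}

By symmetry, Lemma \ref{conc} holds for every coordinate and also at the lower limit.

To exclude convergence we need a bound on exit times that is uniform in the drift. We use Stampacchia's level set method \cite{Sta}. For divergence-free drifts such a bound is in \cite{BKNR}.

\begin{lem}\label{exit}
Let $D$ be a ball of radius $\epsilon$ and let $g$ be Lipschitz with $\dv g\ge0$ in $D$. From any starting point, the diffusion with drift $g$ leaves $D$ in expected time at most $C_d\epsilon^2$.
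\end{lem}
\begin{proof}
The expected exit time $u$ is the classical solution of $\frac12\Delta u+g\cdot\nabla u=-1$ with $u=0$ on $\partial D$. For $s\ge0$ put $v=(u-s)^+$, $I(s)=\int v$ and $m(s)=|\{u>s\}|$. Testing the equation against $v$ gives
\[
\tfrac12\int|\nabla v|^2+\tfrac12\int v^2\dv g=I(s).
\]
The H\"older and $L^1$ Sobolev inequalities now give $I\le Cm^{1/d}\int|\nabla v|\le Cm^{1/d+1/2}(2I)^{1/2}$, that is, $I\le C'm^{1+2/d}$. Since $I'=-m$ almost everywhere, $I^{2/(d+2)}$ decreases at a rate bounded below until it vanishes. Hence $\sup u\le C''I(0)^{2/(d+2)}\le C_d\epsilon^2$.
\end{proof}

\begin{lem}\label{noconv}
Under \textbf{(A1)} and \textbf{(A3)}, $X_t$ almost surely does not converge.
\end{lem}
\begin{proof}
Choose $\epsilon$ such that $C_d\epsilon^2\le1/2$ and $\dv f\ge0$ on $\{|x|<2\epsilon\}$. Let $D$ be a ball of radius $\epsilon$ with rational centre, and let $r,k$ be integers. It suffices to show that
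\[
E=\{|X_s|\le r\text{ for }s\le k,\ X_s\in D\text{ for }s\ge k\}
\]
has probability zero. Suppose that its conditions hold up to an integer time $j\ge k$. The field $g=b_j-b_k$ has non-negative divergence in $D$. By Lemma \ref{exit}, the diffusion with this drift leaves $D$ within unit time with probability at least $1/2$. During $[j,j+1]$ and before leaving $D$, the drift of $X$ differs from $g$ by at most a constant independent of $j$. Lemma \ref{girs} gives $\PP(E|\F_j)\le1-p$, and Lemma \ref{levy} gives $\PP(E)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{escape}]
Suppose that $X$ is bounded and that $\liminf_tX^i_t<v<\limsup_tX^i_t$ for some $i$ and $v$. By \textbf{(A2)} and Lemma \ref{conc}, $L_t(y_i\le v)=o(t)$. The same lemma at the lower limit gives $L_t(y_i\ge v)=o(t)$. This is impossible because $L_t$ has mass $t$. So a bounded path converges, almost surely. The second assertion follows from Lemma \ref{noconv}.
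\end{proof}

\section{Discussion on the assumptions: Forces of finite range}\label{relax}

In this section we assume \textbf{(A2)'}, which implies \textbf{(A1)} and \textbf{(A3)}. Lemma \ref{conc} now says nothing about mass at distance $R$ from the upper limit. We show that this mass can neither be much larger than the mass at the upper limit, nor be at most comparable to it.

For a rational $q$ define
\[
m_t=L_t\big([q-\tfrac34R,\infty)\big),\qquad M_t=L_t\big([q-\tfrac54R,\,q-\tfrac34R)\big),\qquad x_1=q-\tfrac58R,\qquad x_2=q-\tfrac38R.
\]
Let $c_0>0$ be the minimum of $f$ on $[R/8,7R/8]$ and put $Q=(\|f\|+1)/c_0$. On $[x_1,x_2]$ we have $b_t\ge c_0M_t-\|f\|m_t$. In particular $b_t\ge m_t$ there if $M_t\ge Qm_t$.

\begin{lem}\label{ratio}
Almost surely on $\{m_\infty=\infty,\ \liminf_tX_t<x_1,\ \limsup_tX_t>x_2\}$ there are arbitrarily large $t$ with $M_t<Qm_t$.
\end{lem}
\begin{proof}
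Let $h$ be a $C^2$ function with $0\le h'\le1$ that equals $x-x_1$ on $[x_1,x_1+R/8]$ and is constant on $[x_2,\infty)$. Put $Z_t=\exp(-m_th(X_t))$. As long as $X_t\ge x_1$ and $M_t\ge Qm_t$, we have $dm_t=dt$, and the drift of $Z$ is at most
\[
Z_t\big(-m_th'b_t+\tfrac12m_t^2h'^2-\tfrac12m_th''\big)(X_t)\le Cm_te^{-m_tR/8}.
\]
Start at a stopping time at which $X\ge x_2$ and $m\ge\bar m$. Since $Z=1$ at $x_1$, the probability of reaching $x_1$ with $M\ge Qm$ throughout is at most $e^{-\bar mR/8}+C\int_{\bar m}^\infty se^{-sR/8}\,ds$. Fix $\bar m$ so that this is at most $1/2$.

Let $E$ be the event in the statement intersected with $\{M_t\ge Qm_t\text{ for all }t\ge k\}$. For $j\ge k$ let $\sigma_j=\inf\{t\ge j:X_t\ge x_2,\ m_t\ge\bar m\}$. These times are finite on $E$, and $\PP(E|\F_{\sigma_j})\le1/2$. By Lemma \ref{levy}, $\PP(E)=0$ for every $k$.
\end{proof}

For the second step we apply It\^o's formula to a test function and discard the martingale. This is the device used to constrain occupation measures in stochastic approximation with Markov noise \cite{Bor,KB}. Here the test function is a localized potential of the field itself.

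\begin{proof}[Proof of Theorem \ref{finite}]
Suppose that $X$ is bounded, with lower and upper limits $x_*$ and $x^*$. By Lemma \ref{noconv}, $x_*<x^*$. If $x^*-x_*<R$, then Lemma \ref{conc} at both limits gives the same contradiction as in the proof of Theorem \ref{escape}. So $x_*\le x^*-R$.

Take a rational $q$ with $|q-x^*|<R/8$. By Lemma \ref{conc}, $m_t\to\infty$ and, for every small $\delta>0$,
\begin{equation}\label{negl}
L_t\big(\{y\ge x^*-R+\delta:\ |y-x^*|\ge\delta\}\big)=o(m_t).
\end{equation}
By Lemma \ref{ratio} we may let $t\to\infty$ along times with $M_t<Qm_t$. Let $s=s(t)$ satisfy $m_s=m_t/2$.

Since $f'(R)=0$, we can choose $\epsilon<R/8$ such that $f'\ge f'(0)/2$ on $[-2\epsilon,2\epsilon]$ and $|f'|\le f'(0)/(100Q)$ on $[R-2\epsilon,\infty)$. Let $J=[x^*-\epsilon,x^*+\epsilon]$. Mass below $q-5R/4$ exerts no force on $J$, so $|b_v|\le\|f\|(1+Q)m_t$ on $J$ for all $v\le t$. For $s\le v\le t$, split $L_v$ into its parts in $J$, below $x^*-R+\epsilon$, and elsewhere. Using (\ref{negl}) we get
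\begin{equation}\label{expand}
b_v'\ge\Big(\frac14-\frac1{100}-o(1)\Big)f'(0)\,m_t\ge\frac{f'(0)}5\,m_t\quad\text{on }J.
\end{equation}

Let $0\le\eta\le1$ be smooth, supported in $J$ and equal to $1$ near $x^*$. We take $\eta$ from a countable family fixed in advance. Put $U_v(x)=\int_{-\infty}^x\eta(y)b_v(y)\,dy$ and $N_t=\int_0^t(\eta b_v)(X_v)\,dB_v$. By It\^o's formula,
\begin{align*}
U_t(X_t)-U_s(X_s)={}&\int_s^t\big(\eta b_v^2+\tfrac12\eta b_v'\big)(X_v)\,dv+\frac12\int_s^t(\eta'b_v)(X_v)\,dv\\
&+\int_s^t\!\int_{-\infty}^{X_v}\eta(y)f(y-X_v)\,dy\,dv+N_t-N_s.
\end{align*}
The left side and the double integral are $O(m_t)$. The integral containing $\eta'$ is $o(m_t^2)$ by (\ref{negl}). Almost surely $\sup_{v\le t}|N_v|=O(1+\langle N\rangle_t^{3/5})$, and $\langle N\rangle_t=O(m_t^3)$, so the martingale term is also $o(m_t^2)$. But during $[s,t]$ the polymer spends time $m_t/2-o(m_t)$ in $\{\eta=1\}$. By (\ref{expand}), the first integral is at least $f'(0)m_t^2/30$ for large $t$. This is a contradiction.
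\end{proof}

\section{Counterexample: A self-repelling polymer that converges}\label{app}

The construction proceeds in stages. At the start of a stage the polymer lies in a parabolic well. The well is formed by a constant force and by the edge of the opposing force of the previous deposit of mass. The new mass collects at the bottom, and its repulsion slowly cancels the parabola. Just before the cancellation is complete, the noise carries the polymer out. A wall blocks one side, so it leaves towards the previous deposit. The new deposit then drives it into a region where the force of the previous one is constant and very large. It stops at the edge of the new force, in a well of the same shape that is much narrower and much deeper.

\subsection{\textit{Definition of the interaction}}

For $n\ge0$ put $\ell_0=1$ and
\begin{gather*}
w_n=2^{-n},\qquad \zeta_n=w_n^4,\qquad \lambda_n=w_n/16,\qquad \ell_{n+1}=\lambda_n\ell_n,\qquad K_n=w_n^{-20},\qquad G_n=K_n/\ell_n,\\
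\Gamma_n=G_{n+1}/G_n=2^{24}/w_n,\qquad H_n=8\Gamma_n(\Gamma_{n+1}+1),\qquad T_n=\exp(w_n^{3/2}K_n).
\end{gather*}
At stage $n$ the units of length, force and time will be $\ell_n$, $G_n$ and $\ell_n/G_n$. Note that $H_n=O(w_n^{-2})$. All estimates below are for sufficiently large $n$, and we omit the index $n$ when it is fixed.

For $n\ge10$ let $\chi_n$ be smooth and non-decreasing, with
\[
\chi=0\text{ on }(-\infty,-\tfrac74],\quad \chi(u)\le8+u\text{ on }[-\tfrac74,-\tfrac54],\quad \chi(u)=8+u\text{ on }[-\tfrac54,6],\quad \chi=H/\Gamma\text{ on }[7,\infty).
\]
Let $\varphi_n$ be smooth, odd and non-decreasing on $[0,5]$, with
\begin{gather*}
\varphi=0\text{ on }[0,w],\qquad \varphi(y)\le y\text{ on }[w,2w],\qquad \varphi(y)=y\text{ on }[2w,4],\\
\varphi(y)=\Gamma\chi\Big(\frac{10-y}{\lambda}\Big)\text{ for }y\ge4+\zeta.
\end{gather*}
Then $|\varphi|\le H$, $\varphi=H$ on $[4+\zeta,9+\zeta]$, and $\varphi$ is supported in $\{w\le|y|\le11\}$. Using rescaled cutoff functions we can arrange that $\|\varphi_n^{(k)}\|\le C_kw_n^{-4k-2}$. Define $f_*(0)=0$ and
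\[
f_*(x)=\sgn(x)\,e^{-1/|x|}+\sum_{n\ge10}a_n\varphi_n(x/\ell_n),\qquad a_n=\frac{G_n^2}{T_n\ell_n}.
\]
The quantities $\log(1/\ell_n)$ and $\log G_n$ are of order $n^2$, whereas $\log T_n=2^{18.5n}$. The series therefore converges with all its derivatives. So $f_*$ is odd, $C^\infty$ and strictly repulsive.

From now on $f$ is bounded, Lipschitz and equal to $f_*$ near $0$. Then
\begin{equation}\label{rem}
\big|f(\ell_ny)/a_n-\varphi_n(y)\big|\le w_n^6\qquad\text{for }|y|\le14.
\end{equation}
Indeed, the terms of index $m<n$ vanish there, because $w_m\ell_m\ge16\ell_n$. A term of index $m>n$ contributes at most $e^{Cm^2}T_n/T_m$. The first term of $f_*$ contributes at most $T_n\exp(-1/(14\ell_n))$.

Given $x_0\in\R$ and $o\in\{-1,1\}$, the \textit{stage $n$ coordinate} of $x$ is $z=o(x-x_0)/\ell_n$. In this coordinate, the field $b_t$ is represented by the function $z\mapsto o\,b_t(x_0+o\ell_nz)/G_n$.

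\begin{defn}\label{ready}
The polymer is \textit{$n$-ready} at a stopping time $\sigma<\infty$ if there are $\F_\sigma$-measurable $x_0$, $o$, $\k\kappa\in[\frac12+4w,1]$ and $P$, with $|P-8\kappa\Gamma|\le1$, such that the following holds. In the stage $n$ coordinate, $X_\sigma$ lies in $[-1,1]$, and on $[-3,11]$ the field $b_\sigma$ is within $w^5$ of a function $g$ satisfying:
\begin{enumerate}[label=(\roman*)]
\item $g(z)=-\kappa z$ on $[-1,5]$;
\item $g(z)\ge\kappa|z|$ on $[-3,-1]$, and $g(z)\ge\kappa|z|+1$ on $[-3,-2]$;
\item $g\ge-P$ on $[5,11]$, and $g=-P$ on $[9,11]$.
\end{enumerate}
\end{defn}

\subsection{\textit{Analysis of one stage}}

We first check that a concentrated deposit and a constant force together produce the next well.

\begin{lem}\label{hand}
Let $\mu$ be a measure on $[-\zeta,\zeta]$ of mass $\kappa'\in[\frac12+2w,1]$, and let $|P/\Gamma-8\kappa'|\le20w$. There is $z_*\in[10-w,10+w]$, depending only on $\mu$ and $P$, with the following properties.
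\begin{enumerate}[label=(\alph*)]
\item $\varphi*\mu-P\ge\Gamma/2$ on $[9,z_*-\lambda]$.
\item Suppose that, in a stage $n$ coordinate, the field is within $2w^5$ of $\varphi*\mu-P$ on $[9,11]$ and the polymer is within $\lambda$ of $z_*$. Then the polymer is $(n+1)$-ready.
\end{enumerate}
\end{lem}
\begin{proof}
Let $c$ be the barycentre of $\mu$. Put $u_*=P/(\Gamma\kappa')-8$, so that $|u_*|\le40w$, and put $z_*=10+c-\lambda u_*$. We use $v=(z_*-z)/\lambda$ as the stage $n+1$ coordinate. In this coordinate the field $\varphi*\mu-P$ becomes
\[
\tilde g(v)=\frac P\Gamma-\int\chi\Big(v+u_*+\frac{y-c}{\lambda}\Big)\mu(dy).
\]
The argument of $\chi$ is within $1/4$ of $v$. For $v\in[-1,5]$ it lies where $\chi$ is affine, so $\tilde g(v)=-\kappa'v$. Part (a) follows from $\tilde g(1)=-\kappa'$ and the monotonicity of $\chi$.

For $v\in[-3,-1]$, the bound $\chi(u)\le8+u$ gives $\tilde g(v)\ge\kappa'|v|$. For $v\in[-3,-2]$ we have $\tilde g(v)=P/\Gamma\ge7\kappa'\ge\kappa'|v|+1$. With $P'=(\kappa'H-P)/\Gamma$ we have $\tilde g\ge-P'$, with equality on $[9,11]$. Also $|P'-8\kappa'\Gamma_{n+1}|=|8\kappa'-P/\Gamma|\le1$ and $\kappa'\ge\frac12+4w_{n+1}$. Finally, $v\in[-3,11]$ implies $z\in[9,11]$, and the error in the new coordinate is at most $2w^5/\Gamma\le w_{n+1}^5$. This proves (b).
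\end{proof}

\begin{lem}\label{oned}
Let $dz_s=\beta_s\,ds+K^{-1/2}dW_s$ up to a stopping time $\theta\le T$, where $W$ is a Brownian motion and $\beta$ is adapted.
\begin{enumerate}[label=(\roman*)]
\item Suppose $z_0\le a$, and $\beta_s\le-F<0$ whenever $z_s\in[a,a+1]$. Then $z$ reaches $a+1$ by time $\theta$ with probability at most $KF^2T/(\cosh(KF)-1)$.
\item Suppose $z$ stays in $[a,a']$, and $\beta_s\ge-p(z_s)$ for a bounded function $p\ge0$. Then $\EE\theta\le K(a'-a)^2\exp(2K\int_a^{a'}p)$.
\end{enumerate}
\end{lem}
\begin{proof}
For (i), the process $\cosh(KF(z_s-a)^+)-1$ has drift at most $KF^2/2$ until $z$ reaches $a+1$. For (ii), let $V'(z)=2K(z-a)\exp(2K\int_a^zp)$. Then $V(z_s)$ has drift at least $1$.
\end{proof}

\begin{lem}[One stage]\label{stage}
Suppose that the polymer is $n$-ready at $\sigma$. With conditional probability at least $1-w_n$, it is $(n+1)$-ready at a stopping time $\sigma'\ge\sigma+1$, and $|X_t-X_\sigma|\le14\ell_n$ for $t\in[\sigma,\sigma']$.
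\end{lem}
\begin{proof}
We condition on $\F_\sigma$. Let $z_s$ and $\beta_s(\cdot)$ be the position and the field at time $\sigma+s\ell/G$, in the stage $n$ coordinate. Then $dz_s=\beta_s(z_s)\,ds+K^{-1/2}dW_s$ for a Brownian motion $W$. Put
\[
D_s=\int_0^s\1\{|z_u|>\zeta\}\,du,\qquad \mu_s=\frac1T\int_0^s\1\{|z_u|\le\zeta\}\,\delta_{z_u}\,du.
\]
As long as the path stays in $[-3,11]$, $s\le2T$ and $D_s\le2w^8T$, Definition \ref{ready} and (\ref{rem}) give
\begin{equation}\label{field}
|\beta_s-g-\varphi*\mu_s|\le w^5+2w^6+2w^8H\le2w^5\qquad\text{on }[-3,11].
\end{equation}
Let $\theta$ be the first time at which $z_s\in\{-3,\,4+3\zeta\}$, or $D_s=w^8T$, or $s=(\kappa-w^2)T$.

\smallskip
\textit{Step 1: Bounds on the field for $s\le\theta$.}
Since $|\varphi(y)|\le|y|$ for $|y|\le4$, (\ref{field}) gives
\begin{align}
\sgn(z)\,\beta_s(z)&\le-(\kappa-s/T)|z|+2\zeta&&\text{on }[-3,4-\zeta],\label{inward}\\
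\beta_s(z)&\ge1/2&&\text{on }[-3,-2].\label{wall}
\end{align}
For $|z|\le w-\zeta$ we have $\varphi*\mu_s(z)=0$. For larger $|z|$, the right side of (\ref{inward}) is at most $-w^2(w-\zeta)+2\zeta\le-\zeta$. Hence
\begin{equation}\label{inward2}
\sgn(z)\,\beta_s(z)\le-\zeta/8\qquad\text{for }z\in[-3,4-\zeta],\ |z|\ge\zeta/2.
\end{equation}
For $z\ge-\zeta/2$ we have $\varphi*\mu_s(z)\ge0$. So $\beta_s\ge-4w$ on $[-\zeta/2,3w]$ and $\beta_s\ge-5$ on $[3,4+3\zeta]$. For $z\in[3w,4+3\zeta]$ we have $\varphi*\mu_s(z)\ge(s/T-w^8)(z-3\zeta)$. Together with (\ref{inward2}), these bounds show that for $s\ge(\kappa-2w^2)T$,
\begin{equation}\label{late}
\beta_s(z)\ge-p(z)\text{ on }[-3,4+3\zeta],\qquad p(z)=10w^2+4w\1\{|z|\le3w\}.
\end{equation}

\smallskip
\textit{Step 2: The polymer does not leave early or on the wrong side.}
Recall that $\log T=w^{3/2}K$. By (\ref{wall}) and the mirror image of Lemma \ref{oned}(i), $\PP(z_\theta=-3)=o(w)$. For $s\le(\kappa-w)T$, (\ref{inward}) gives $\beta_s\le-w$ on $[2,3]$. By Lemma \ref{oned}(i), the probability that $z$ reaches $3$ by time $\theta\wedge(\kappa-w)T$ is also $o(w)$.

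\smallskip
\textit{Step 3: It does not stay too long.}
Apply Lemma \ref{oned}(ii) from time $(\kappa-2w^2)T$, using (\ref{late}) and $\int p\le110w^2$. Markov's inequality gives
\[
\PP\big(\theta=(\kappa-w^2)T\big)\le\frac{64K\exp(220w^2K)}{w^2T}=o(w).
\]

\smallskip
\textit{Step 4: The deposit is concentrated.}
Put $z_1=4-2\zeta$ and define a $C^1$ function $V$ on $[-3,4+3\zeta]$ by
\[
V'(z)=\sgn(z)\min\{1,(2|z|/\zeta-1)^+\}\ \text{ for }z\le z_1,\qquad V'(z)=2-e^{12K(z-z_1)}\ \text{ for }z\ge z_1.
\]
The drift of $V(z_s)$ is $V''/(2K)+\beta_sV'$. By (\ref{inward2}), it is at most $1/(K\zeta)$ when $|z|\le\zeta$, and at most $-\zeta/8$ when $|z|>\zeta$ and $z<z_1$.

For $z>z_1$ we have $V''/(2K)=-6e^{12K(z-z_1)}$. If $V'(z)\ge0$, then $z\le4-\zeta$ and $\beta_sV'\le0$. If $V'(z)<0$, then $\beta_sV'\le5e^{12K(z-z_1)}$. In both cases the drift is at most $-1$.

The oscillation of $V$ is at most $8e^{60K\zeta}\le T/(K\zeta)$. It\^o's formula now gives $(\zeta/8)\,\EE D_\theta\le2T/(K\zeta)$, and so
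\[
\PP(D_\theta=w^8T)\le\frac{16}{K\zeta^2w^8}=16w^4.
\]

\smallskip
\textit{Step 5: Passage to the next well.}
By Steps 2--4, with probability $1-o(w)$ we have $z_\theta=4+3\zeta$ and $\theta\ge(\kappa-w)T$. The measure $\mu=\mu_\theta$ then has mass $\kappa'\in[\kappa-2w,\kappa]$. So $\mu$ and $P$ satisfy the hypotheses of Lemma \ref{hand}, which provides a point $z_*$. On $[4+2\zeta,9]$ we have $g+\varphi*\mu\ge\kappa'H-P\ge2$. By Lemma \ref{hand}(a), $g+\varphi*\mu\ge2$ on the whole of $I=[4+2\zeta,z_*-\lambda]$.

While the path stays in $I$ and $\theta\le s\le\theta+7$, we have $\mu_s=\mu$ and (\ref{field}) remains valid, so $\beta_s\ge1$ on $I$. By Doob's inequality, $K^{-1/2}|W_{\theta+s}-W_\theta|<\zeta$ for all $s\le7$, except with probability $7/(K\zeta^2)=o(w)$. On this event the path reaches $z_*-\lambda$ by time $\theta+7$ without leaving $I$. At that moment it is $(n+1)$-ready, by (\ref{field}) and Lemma \ref{hand}(b). The path has stayed in $[-3,11]$, and the real time elapsed is at least $T\ell/(2G)\ge1$.
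\end{proof}

\subsection{\textit{Convergence Proof}}

It remains to start the induction, and to show that an unbounded polymer would have infinitely many chances to start it.

\begin{lem}\label{start}
For every $C$ there is $p>0$ with the following property. If $\sigma$ is a stopping time, then $\PP(X_t\text{ converges}\,|\F_\sigma)\ge p$ on the event that $\sigma<\infty$ and $|b_\sigma|\le C$ on $[X_\sigma-1,X_\sigma+1]$.
\end{lem}
\begin{proof}
Fix a large $n$ with $C/G_n\le w_n^5$, and use the stage $n$ coordinate with $x_0=X_\sigma$ and $o=1$. Let $\mu=\frac34\delta_0$ and $P=6\Gamma$. For these data $z_*=10$ in Lemma \ref{hand}.

Consider a continuous path that, in stage $n$ units, waits at $0$ for time $3T/4$, then waits at $17$ for time $6\Gamma T/H$, and ends at $10$. We have $\varphi(z-17)=-H$ for $z\in[9,11]$. By (\ref{rem}), the two waits produce a field within $w^6$ of $\varphi*\mu-P$ on $[9,11]$. Let the moves between these points be fast enough. Then every path in a thin enough uniform tube around this one produces a field within $w^5$ of $\varphi*\mu-P$ there, and ends within $\lambda$ of $10$. The old field adds at most $w^5$. So if the polymer follows the tube, it becomes $(n+1)$-ready.

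The tube has positive Wiener measure, and the drift inside it is bounded by a constant depending only on $C$, $n$ and $f$. Lemma \ref{girs} with $g=0$ bounds its conditional probability from below. By Lemma \ref{stage}, all later stages succeed with probability at least $1-\sum_{m>n}w_m\ge1/2$. In that case $X_t$ converges, since the stages exhaust all time and $\sum_m\ell_m<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trap}]
Part (i) is Lemma \ref{start} with $\sigma=0$. Part (iii) follows from (ii) and Theorem \ref{escape}.

For (ii), let $\sigma_j$ be the hitting time of the integer $j\ge1$. We show that $\PP(\sup_tX_t<\infty\,|\F_{\sigma_j})$ is bounded below on $\{\sigma_j<\infty\}$, uniformly in $j$. Lemma \ref{levy} then gives $\sup_tX_t<\infty$ almost surely, and $\inf_tX_t>-\infty$ follows by symmetry.

Let $a'=j+R+2$, let $\rho$ be the hitting time of $a'$, and put $A_t=L_t((j,\infty))$. When $X_t>j$ we have $b_t(X_t)\ge-\|f\|A_t$. By Lemma \ref{half}, $A_\rho<1$ with conditional probability bounded below. If $\rho=\infty$, then $\sup_tX_t<\infty$. So suppose that $\rho<\infty$ and $A_\rho<1$, and put
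\[
g(x)=\int_{y\le j}f(x-y)\,L_\rho(dy),\qquad y_*=\min\{x\ge a':g(x)\le1\},\qquad t_0=1+1/\alpha.
\]
On $[j+R,\infty)$ the function $e^{\alpha x}g(x)$ is non-negative and non-increasing. Hence $y_*$ is finite and $0\le g\le1$ on $[y_*,\infty)$. If $y_*>a'$, then also $g(x)\ge e^{\alpha(y_*-x)}$ on $[j+R,y_*]$.

Let $dY=g(Y)\,dt+dW$ with $Y_0=a'$. Consider the event that $|W_t|\le1$ for $t\le1/\alpha$, that $W_t\ge-1$ for $t\le t_0$, and that $W_{t_0}\ge2$. Its probability is positive and depends only on $\alpha$. On this event, up to time $t_0$, $Y$ stays above $j+R$ and $\hat Y=Y-W$ is non-decreasing. While $t\le1/\alpha$ and $\hat Y_t<y_*-1$, we have $\hat Y_t'\ge e^{\alpha(y_*-1-\hat Y_t)}$. Integrating gives $\hat Y_{1/\alpha}\ge y_*-1$, and therefore $Y_{t_0}\ge y_*+1$.

During $[\rho,\rho+t_0]$ we have $|b_t-g|\le(1+t_0)\|f\|$. By Lemma \ref{girs}, $X$ reaches $y_*+1$ in this time interval with conditional probability bounded below. When it does, $|b_t|\le1+(1+t_0)\|f\|$ on $[y_*,y_*+2]$. Lemma \ref{start} now gives the required lower bound.
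\end{proof}

\begin{proof}[Proof of Corollary \ref{gauss}]
Let $0\le\eta\le1$ be smooth, even, supported in $(-\epsilon,\epsilon)$ and equal to $1$ near $0$. Apply Theorem \ref{trap}(iii) to $f(x)=\eta(x)f_*(x)+(1-\eta(x))\,xe^{-x^2/2}$.
\end{proof}

\section{Conclusion}

We showed that a Brownian polymer with a strictly repulsive central force can be bounded only by converging, and that a mild condition at the origin prevents this. Without that condition a smooth, odd, strictly repulsive force can make the polymer converge almost surely. Theorem \ref{trap}(ii) also gives bounded examples of compact support. Predictions of growth, such as those in \cite{TW}, thus need hypotheses beyond repulsion and smoothness.

All derivatives of $f_*$ vanish at the origin. By Remark \ref{flat} and Theorem \ref{escape}, this is unavoidable for a smooth strictly repulsive force on the line. We do not know whether confinement is possible when $f'(0)>0$ and $f$ has zeros inside its range, or whether Theorem \ref{finite} extends to radial forces in higher dimensions.

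\end{document}
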